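\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Projective bundles over products of projective spaces]{Cohomological rigidity of toric projective bundles over a product of two projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A split vector bundle is a Whitney sum of complex line bundles. We prove that split bundles of a given rank over $\CP^a\times\CP^b$ are determined by their Chern classes, also when the rank is far below the dimension of the base. The unstable range is handled by Descartes' rule of signs. It follows that a toric $\CP^c$-bundle over $\CP^a\times\CP^b$ with $a,b,c\ge2$ is determined up to diffeomorphism, among all toric manifolds, by its cohomology ring, with no restriction on its twisting. The same holds for a class of generalized Bott manifolds of arbitrary height.
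\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric manifold} is a smooth compact toric variety. The basic examples are the \emph{generalized Bott manifolds}, which are obtained from a point by repeatedly projectivizing a \emph{split} bundle, that is, a Whitney sum of complex line bundles. By Kleinschmidt \cite{K}, every toric manifold with second Betti number $\beta_2=2$ is of this kind.

The \emph{cohomological rigidity problem} of Masuda and Suh \cite{MS} asks whether the integral cohomology ring determines the topological type of a toric manifold. For $\beta_2=2$ the answer is affirmative. This is due to Choi, Masuda and Suh \cite{CMS} for toric manifolds and to Choi, Park and Suh \cite{CPS} for quasitoric manifolds. Choi and Park \cite{CP17} showed that every ring isomorphism is realized in this case. The answer is also affirmative for towers of $\CP^1$-bundles, by Choi, Hwang and Jang \cite{CHJ}. In general it is negative: Fu, Gong, Ivanov and Li \cite{FGIL} found split bundles with equal Chern classes whose projectivizations are not homotopy equivalent.

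Their examples lie in the \emph{unstable range}, where the rank is smaller than the complex dimension of the base. In the stable range, Chern classes determine vector bundles over a toric manifold, and this fact underlies \cite{CMS} and \cite{CP16}. Over $\CP^a$ the unstable range causes no trouble for split bundles, because their summands can be read off from the Chern classes. Over $\CP^a\times\CP^b$ this is no longer true (Example~\ref{ex:pte}). Nevertheless we have the following.

\begin{theorem}\label{bundle}
Let $E$ and $E'$ be split bundles of rank $k$ over $\CP^{n_1}\times\dots\times\CP^{n_r}$ with the same total Chern class. Suppose that $r\le2$, or that $k<n_i+n_j$ whenever $i\ne j$. Then $E$ and $E'$ are isomorphic as smooth complex vector bundles.
\end{theorem}

We call a toric manifold $M$ \emph{strongly rigid} if, for every toric manifold $M'$, every graded ring isomorphism $H^*(M')\to H^*(M)$ is induced by a diffeomorphism. Cohomology has integer coefficients unless stated otherwise. To the $j$-th stage of a generalized Bott manifold $M$ we attach in Section~\ref{prelim} a generalized Bott manifold $S_j$, the part of the tower on which that stage depends.

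\begin{theorem}\label{main}
Let $M$ be a generalized Bott manifold with fibers $\CP^{k_j-1}$, where every $k_j\ge3$. Suppose that each stage $j$ satisfies one of the following conditions.
\begin{enumerate}
\item $S_j$ is a product of at most two projective spaces.
\item $S_j=\prod_i\CP^{n_i}$, and $k_j<n_i+n_l$ whenever $i\ne l$.
\item $k_j\ge\dim_{\mathbb C}S_j$.
\end{enumerate}
Then $M$ is strongly rigid.
\end{theorem}

Condition (3) is the classical stable range. Conditions (1) and (2) are the new ones. In particular we obtain a family with $\beta_2=3$.

\begin{corollary}\label{three}
Let $a,b\ge2$, and let $E$ be any split bundle of rank at least $3$ over $\CP^a\times\CP^b$. Then $P(E)$ is strongly rigid.
\end{corollary}

The closest earlier work is that of Higashitani and Tu \cite{HT}. They prove rigidity for pairs of generalized Bott manifolds with all $k_j\ge3$ when both are Fano, or when all twisting coefficients of one of them are $0$ or $1$. Under those hypotheses the summands themselves can be recovered, up to signs. Theorem~\ref{main} puts no bound on the coefficients, and the summands cannot be recovered in general. We use their lemma on the triangularity of ring isomorphisms, whose proof also counts real roots. The stage-by-stage construction of a diffeomorphism is standard; see \cite{CMS} and \cite{I}. The latter paper proves the analogue of Theorem~\ref{bundle} for bundles of rank two over towers of $\CP^1$-bundles.

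These results fall short of settling the problem for all toric manifolds with $\beta_2=3$. When the two-stage base is twisted, our argument breaks down (Example~\ref{ex:twisted}). We also do not treat towers with $\CP^1$ fibers in Theorem~\ref{main}.

This paper is organized as follows. Section~\ref{prelim} collects facts on generalized Bott manifolds. In Section~\ref{linear} we determine when a short product of linear classes vanishes on a product of projective spaces. Theorem~\ref{bundle} is proved in Section~\ref{split}, and Theorem~\ref{main} in Section~\ref{proof}. The final section gives the resulting classification for $\beta_2=3$.

\section{Preliminaries}\label{prelim}

For $u\in H^2(B)$, let $L_u$ be the complex line bundle with first Chern class $u$. We call $u_1,\dots,u_k$ the \emph{roots} of $L_{u_1}\oplus\dots\oplus L_{u_k}$. We write $P(E)$ for the bundle of one-dimensional quotients of $E$.

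Let $M=M_h\to\dots\to M_0=\{\text{a point}\}$ be a generalized Bott tower with $M_j=P(E_j)$, and let $x_j$ be the first Chern class of the tautological quotient bundle on $M_j$. Write the roots of $E_j$ as
\[
\alpha_{j,s}=\sum_{i<j}c_{i,j,s}\,x_i,\qquad s=1,\dots,k_j .
\]
Tensoring each $E_j$ with a line bundle, we always assume that $\min_s c_{i,j,s}=0$ for all $i<j$. Then
\begin{equation}\label{ring}
H^*(M)=\Z[x_1,\dots,x_h]\Big/\Big\langle\,\prod_{s=1}^{k_j}(x_j-\alpha_{j,s}) : 1\le j\le h\Big\rangle .
\end{equation}

Draw an arrow $i\to j$ if some $c_{i,j,s}$ is nonzero. An ordering of the stages is \emph{legal} if every arrow points forward. Each legal ordering presents the same manifold $M$ as a tower, with the same classes $x_j$.

Let $A(j)$ be the set of stages $i\ne j$ from which a directed path leads to $j$. These stages can be placed first in a legal ordering, so they form a generalized Bott manifold. This is the manifold $S_j$ of Theorem~\ref{main}. In every legal ordering there is a projection $M_{j-1}\to S_j$, which is injective on cohomology, and $E_j$ is the pull-back of a split bundle over $S_j$.

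\begin{lemma}[{\cite[Lemma 3.6]{HT}}]\label{triangular}
Let $M$ and $M'$ be generalized Bott manifolds all of whose fibers have dimension at least $2$. Let $F\colon H^*(M')\to H^*(M)$ be a graded ring isomorphism. Then the two towers have the same height. Moreover, after legal reorderings, $k_j=k'_j$ and
\[
F(x_j')=\epsilon_jx_j+w_j\quad\text{with } \epsilon_j=\pm1,\ \ w_j\in\Z x_1+\dots+\Z x_{j-1}
\]
for every $j$. In particular, $F$ maps $H^*(M'_j)$ isomorphically onto $H^*(M_j)$.
\end{lemma}

The next two lemmas are well known.

\begin{lemma}\label{competitor}
Let $M$ be a generalized Bott manifold and $M'$ a toric manifold with $H^*(M')\cong H^*(M)$. Then $M'$ is a generalized Bott manifold, and its fibers have the same dimensions as those of $M$, up to order.
\end{lemma}

\begin{proof}
The ring $H^*(M';\Q)$ is the quotient of the Stanley--Reisner ring of the fan of $M'$ by a regular sequence of linear forms. Hence the two rings have the same number of minimal relations in each degree. By \eqref{ring}, the Stanley--Reisner ideal is therefore generated by $h$ squarefree monomials of polynomial degrees $k_1,\dots,k_h$. Its height is $\beta_2(M')=h$. So these monomials form a regular sequence, and their supports are pairwise disjoint. A toric manifold with pairwise disjoint primitive collections is a generalized Bott manifold \cite[Corollary 4.4]{B}, and a primitive collection of size $k$ corresponds to a fiber $\CP^{k-1}$.
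\end{proof}

\begin{lemma}[\cite{P}; see also {\cite[Lemma 7.1]{CP16}}]\label{stable}
Let $B$ be a finite CW complex of dimension $2n$ whose cohomology is torsion-free and concentrated in even degrees. Two complex vector bundles of rank $k\ge n$ over $B$ are isomorphic if they have the same total Chern class.
\end{lemma}

\begin{corollary}\label{onefactor}
Split bundles over $\CP^a$ with the same rank and the same total Chern class are isomorphic.
\end{corollary}

\begin{proof}
If the rank is at least $a$, apply Lemma~\ref{stable}. Otherwise the Chern classes determine all elementary symmetric functions of the degrees of the summands, and hence the degrees themselves.
\end{proof}

\section{Vanishing products of linear forms}\label{linear}

In this section all variables have degree one. We begin with a classical consequence of Descartes' rule of signs, and include its proof.

\begin{lemma}\label{descartes}
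Let $p\in\R[t]$ be a nonzero polynomial with only real roots, and let $j\ge0$. If the coefficients of $t^j$ and $t^{j+1}$ in $p$ vanish, then either $\deg p<j$ or $t^{j+2}$ divides $p$.
\end{lemma}

\begin{proof}
Let $q$ be a nonconstant polynomial with only real roots, $s$ of them distinct. Counted with multiplicity, $\deg q-s$ roots of $q'$ are roots of $q$. By Rolle's theorem, $q'$ also has a root in each of the $s-1$ intervals between consecutive roots of $q$. This accounts for all roots of $q'$. So $q'$ has only real roots, and those that are not roots of $q$ are simple. Consequently a root of $q'$ of multiplicity $m\ge2$ is a root of $q$ of multiplicity $m+1$.

Now assume $\deg p\ge j$. Then $p^{(j)}$ is nonzero and has a root of multiplicity at least $2$ at the origin. Applying the preceding observation $j$ times shows that $t^{j+2}$ divides $p$.
\end{proof}

\begin{lemma}\label{two}
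Let $a,b\ge1$, and let $e$ be a product of $k<a+b$ nonzero real linear forms in $x$ and $y$. If $e\in\langle x^{a+1},y^{b+1}\rangle$, then $e$ is divisible by $x^{a+1}$ or by $y^{b+1}$.
\end{lemma}

\begin{proof}
This is clear for degree reasons if $k\le a$ or $k\le b$, so assume $k>a,b$. Write $e=\sum_j p_jx^jy^{k-j}$. The polynomial $p(t)=e(t,1)=\sum_jp_jt^j$ is nonzero and has only real roots. By hypothesis,
\[
p_j=0\quad\text{for } k-b\le j\le a .
\]
Since $k<a+b$, this range contains $a-1$ and $a$. By Lemma~\ref{descartes}, either $t^{a+1}$ divides $p$, or $\deg p<a-1$. In the first case $x^{a+1}$ divides $e$. In the second case $p_j=0$ for all $j\ge k-b$, so $y^{b+1}$ divides $e$.
\end{proof}

\begin{proposition}\label{many}
Let $R=\R[x_1,\dots,x_r]/\langle x_1^{n_1+1},\dots,x_r^{n_r+1}\rangle$ with all $n_i\ge1$. Let $e$ be a product of $k$ nonzero real linear forms, where $k<n_i+n_j$ whenever $i\ne j$. If $e=0$ in $R$, then at least $n_i+1$ of the factors are multiples of $x_i$, for some $i$.
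\end{proposition}

\begin{proof}
For $S\subset\{1,\dots,r\}$, let $e_S$ be the product of those factors which involve only variables indexed by $S$. Let $R_S\subset R$ be the subring generated by these variables. Choose a minimal $S$ with $e_S=0$ in $R$. It is nonempty because $e_\emptyset=1$. If $S$ has one element, we are done.

Suppose instead that $S=S'\sqcup S''$ with both parts nonempty, and put
\[
a=\min_{i\in S'}n_i,\qquad b=\min_{i\in S''}n_i .
\]
Then $k<a+b$. Each factor of $e_S$ is the sum of an $S'$-part and an $S''$-part. Substitute $x_i=t_ix$ for $i\in S'$ and $x_i=t_iy$ for $i\in S''$, choosing real numbers $t_i$ so that every nonzero part remains nonzero. This defines a ring homomorphism
\[
R_S\longrightarrow\R[x,y]/\langle x^{a+1},y^{b+1}\rangle .
\]
By Lemma~\ref{two}, after exchanging $S'$ and $S''$ if necessary, at least $a+1$ factors of $e_S$ become multiples of $x$. By the choice of the $t_i$, the factors with this property are exactly those of $e_{S'}$.

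The number $d$ of remaining factors of $e_S$ is therefore at most $k-a-1<b$. Let $g$ be the product of their $S''$-parts. It is a nonzero polynomial of degree $d<b$, so it is nonzero in $R_{S''}$. The ring $R_S=R_{S'}\otimes R_{S''}$ is bigraded, and the component of $e_S$ of degree $d$ in the second factor is $e_{S'}\otimes g$. Hence $e_{S'}=0$, which contradicts the minimality of $S$.
\end{proof}

\section{Split bundles over a product of projective spaces}\label{split}

Let $B=\CP^{n_1}\times\dots\times\CP^{n_r}$. Denote the projections by $\pi_i$ and the standard generators of $H^2(B)$ by $x_i$. We show that, for small rank, two split bundles with equal Chern classes can differ only along a single factor of $B$.

\begin{proposition}\label{structure}
Let $r\ge2$, and let $E$ and $E'$ be split bundles of rank $k\ge1$ over $B$ with $c(E)=c(E')$ and with no root in common. Suppose that $k<n_i+n_j$ whenever $i\ne j$. Then there are an index $i$ and a finite set $W\subset H^2(B)$ such that
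\[
E=\bigoplus_{w\in W}L_w\otimes\pi_i^*F_w,\qquad
E'=\bigoplus_{w\in W}L_w\otimes\pi_i^*F'_w ,
\]
where, for each $w$, the bundles $F_w$ and $F'_w$ over $\CP^{n_i}$ are split and have the same rank and the same total Chern class.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_k$ and $v_1,\dots,v_k$ be the roots of $E$ and $E'$. The hypothesis on Chern classes says that
\begin{equation}\label{chern}
\prod_{s=1}^k(z-u_s)=\prod_{s=1}^k(z-v_s)\quad\text{in } H^*(B)[z].
\end{equation}

\textbf{Step 1: many roots lie on one line.}
Setting $z=u_1$ in \eqref{chern} gives $\prod_s(u_1-v_s)=0$, and none of the factors is zero. By Proposition~\ref{many}, for some $i$ at least $n_i+1$ of the $v_s$ lie in $u_1+\Z x_i$. We may assume $i=1$. Put $a=n_1$ and $b=\min_{j\ge2}n_j$. Then
\[
a+1\le k\le a+b-1 .
\]

Choose real numbers $t_2,\dots,t_r$ which are linearly independent over $\Q$. The substitution $x_1\mapsto x$, $x_j\mapsto t_jy$ defines a ring homomorphism
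\[
H^*(B)\longrightarrow\R[x,y]/\langle x^{a+1},y^{b+1}\rangle .
\]
Write the images of $u_s$ and $v_s$ as $\xi_sx+\eta_sy$ and $\xi'_sx+\eta'_sy$. Two roots have the same coefficient of $y$ exactly when they are congruent modulo $\Z x_1$.

\textbf{Step 2: the roots agree modulo $\Z x_1$.}
Consider the real polynomials
\[
p(t)=\prod_s(t-\eta_s),\qquad q(t)=\prod_s(t-\eta'_s).
\]
Setting $x=0$ in the image of \eqref{chern}, we see that the elementary symmetric functions of the $\eta_s$ and of the $\eta'_s$ agree in degrees up to $b$. Thus $p-q$ is zero or has degree at most $k-b-1\le a-2$.

By Step 1, $q$ vanishes to order at least $a+1$ at $\eta_1$. Hence the Taylor coefficients of $p$ at $\eta_1$ of orders $a-1$ and $a$ vanish. The polynomial $p$ has only real roots and has degree $k\ge a+1$. By Lemma~\ref{descartes}, it too vanishes to order at least $a+1$ at $\eta_1$. So does $p-q$, and therefore $p=q$.

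Thus the lists $(\eta_s)$ and $(\eta'_s)$ agree up to order. One value occurs at least $a+1$ times, so there are at most $k-a<b$ distinct values.

\textbf{Step 3: separating the lines.}
By Newton's identities, \eqref{chern} gives $\sum_su_s^m=\sum_sv_s^m$ for all $m$. Comparing coefficients of $x^ly^{l'}$ in the images, for $l\le a$ and $l'\le b$, we obtain
\begin{equation}\label{moments}
\sum_s\xi_s^{\,l}\,f(\eta_s)=\sum_s(\xi'_s)^l\,f(\eta'_s)\qquad(0\le l\le a)
\end{equation}
for every real polynomial $f$ of degree at most $b$. By Step 2, we may choose $f$ to equal $1$ at any one of the values of $(\eta_s)$ and $0$ at the others.

Group the roots according to their classes modulo $\Z x_1$, and represent each class by the element $w$ not involving $x_1$. This gives decompositions of $E$ and $E'$ of the stated form. The degrees of the summands of $F_w$ and $F'_w$ are the corresponding integers $\xi_s$ and $\xi'_s$. By \eqref{moments} their power sums agree for $0\le l\le a$. Hence $F_w$ and $F'_w$ have the same rank and the same Chern classes on $\CP^a$.
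\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
The case $r=1$ is Corollary~\ref{onefactor}. If $r=2$ and $k\ge n_1+n_2$, apply Lemma~\ref{stable}. In all remaining cases $k<n_i+n_j$ whenever $i\ne j$.

Remove the common line summands from $E$ and $E'$. Total Chern classes are units, so the remaining bundles still have equal Chern classes, and their rank has not increased. If anything remains, apply Proposition~\ref{structure}. By Corollary~\ref{onefactor}, $F_w\cong F_w'$ for every $w$. Hence $E\cong E'$.
\end{proof}

\begin{example}\label{ex:pte}
On $\CP^2\times\CP^b$, with generators $x$ and $y$, take the split bundles of rank $6$ with roots
\[
0,\ 4x,\ 5x,\ y+x,\ y+2x,\ y+6x
\qquad\text{and}\qquad
x,\ 2x,\ 6x,\ y,\ y+4x,\ y+5x .
\]
The triples $(0,4,5)$ and $(1,2,6)$ have the same sum and the same sum of squares. So the two bundles have equal Chern classes, although they have no root in common. For $b\ge5$ they lie in the unstable range. Any solution of the Prouhet--Tarry--Escott problem gives similar examples.
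\end{example}

\begin{example}\label{ex:twisted}
The product structure of the base is essential for Proposition~\ref{structure}. Consider the $\CP^2$-bundle over $\CP^a$ with cohomology ring
\[
\Z[x,y]/\langle x^{a+1},\ y(y-x)(y-2x)\rangle .
\]
The split bundle with roots $y$, $y-2x$ and $2x-2y$ has $c_1=c_3=0$. So it has the same Chern classes as its dual. Its rank is smaller than $a+2$ when $a\ge2$. However, no affine line contains the three roots of either bundle, so there is no decomposition as in Proposition~\ref{structure}.
\end{example}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $M'$ be a toric manifold and $F\colon H^*(M')\to H^*(M)$ a graded ring isomorphism. By Lemma~\ref{competitor}, $M'$ is a generalized Bott manifold with all fibers of dimension at least $2$. Reorder both towers as in Lemma~\ref{triangular}. This does not affect the manifolds $S_j$.

We construct diffeomorphisms $\varphi_j\colon M_j\to M'_j$ with $\varphi_j^*=F|_{H^*(M'_j)}$ by induction on $j$. The case $j=0$ is trivial. Suppose $\varphi_{j-1}$ has been constructed. Write $F(x_j')=\epsilon x_j+w$ and $k=k_j$, and put
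\begin{equation}\label{vs}
v_s=\epsilon\,\bigl(F(\alpha'_{j,s})-w\bigr)\in H^2(M_{j-1}),\qquad s=1,\dots,k .
\end{equation}

Applying $F$ to the $j$-th relation of $M'$ gives $\prod_s(x_j-v_s)=0$. We also have $\prod_s(x_j-\alpha_{j,s})=0$. Since $H^*(M_j)$ is free over $H^*(M_{j-1})$ with basis $1,x_j,\dots,x_j^{k-1}$, it follows that
\begin{equation}\label{equalchern}
\prod_s(1+v_s)=\prod_s(1+\alpha_{j,s})\quad\text{in } H^*(M_{j-1}).
\end{equation}

All relations in \eqref{ring} have polynomial degree at least $3$. So \eqref{equalchern} implies that
\begin{equation}\label{squares}
\sum_sv_s^2=\sum_s\alpha_{j,s}^2
\end{equation}
as polynomials in $x_1,\dots,x_{j-1}$. If $i\notin A(j)$, then $x_i^2$ does not occur on the right. Its coefficient on the left is the sum of the squares of the coefficients of $x_i$ in the $v_s$. Hence $x_i$ occurs in no $v_s$.

Thus all $v_s$ lie in $H^2(S_j)$. Since $H^*(S_j)\to H^*(M_{j-1})$ is injective, \eqref{equalchern} already holds in $H^*(S_j)$. The split bundles $\bigoplus_sL_{v_s}$ and $\bigoplus_sL_{\alpha_{j,s}}$ over $S_j$ are therefore isomorphic. This follows from Theorem~\ref{bundle} under condition (1) or (2), and from Lemma~\ref{stable} under condition (3).

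Pull this isomorphism back to $M_{j-1}$. By \eqref{vs}, the roots of $\varphi_{j-1}^*E'_j$ are $\epsilon v_s+w$, so
\[
\varphi_{j-1}^*E'_j\cong
\begin{cases}
E_j\otimes L_w&\text{if }\epsilon=1,\\
\overline{E_j}\otimes L_w&\text{if }\epsilon=-1 .
\end{cases}
\]
Tensoring with $L_w$ leaves the projectivization unchanged and adds $w$ to the tautological class. Complex conjugation gives a fiber-preserving diffeomorphism $P(E_j)\to P(\overline{E_j})$ which changes the sign of the tautological class.

In either case we obtain a diffeomorphism $\varphi_j\colon M_j\to M_j'$ covering $\varphi_{j-1}$ with $\varphi_j^*(x'_j)=\epsilon x_j+w$. So $\varphi_j^*$ agrees with $F$ on the generators of $H^*(M'_j)$. This completes the induction. \qed

\medskip

Corollary~\ref{three} follows. Indeed, $S_1$ and $S_2$ are points, and $S_3$ is a product of at most two projective spaces.

\section{Classification of projective bundles over $\CP^a\times\CP^b$}

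Let $a,b\ge2$ and $k\ge3$. For $\mathbf p,\mathbf q\in\Z^k$, let $M_{\mathbf p,\mathbf q}$ be the projectivization of the split bundle over $\CP^a\times\CP^b$ with roots $p_sx+q_sy$. If all entries of $\mathbf p$ are equal, or all entries of $\mathbf q$ are equal, then $M_{\mathbf p,\mathbf q}$ is the product of a projective space and a toric manifold with $\beta_2=2$. The other cases are classified as follows.

\begin{theorem}
Suppose that neither $\mathbf p$ nor $\mathbf q$ has all its entries equal. For a toric manifold $M'$, the following are equivalent.
\begin{enumerate}
\item $M'$ is diffeomorphic to $M_{\mathbf p,\mathbf q}$.
\item $H^*(M')$ and $H^*(M_{\mathbf p,\mathbf q})$ are isomorphic as graded rings.
\item $M'$ is isomorphic as a variety to some $M_{\mathbf p',\mathbf q'}$ for which there are signs $\sigma,\tau$ and integers $m,n$ with
\[
\sum_{s=1}^kp_s^{\,i}\,q_s^{\,j}=\sum_{s=1}^k(\sigma p'_s+m)^i(\tau q'_s+n)^j
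\qquad(0\le i\le a,\ \ 0\le j\le b).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) are equivalent by Corollary~\ref{three}.

The equations in (3) say that the split bundles with roots $p_sx+q_sy$ and $(\sigma p_s'+m)x+(\tau q'_s+n)y$ have the same Chern character, and hence the same Chern classes. So they are isomorphic by Theorem~\ref{bundle}. The projectivization of the second is diffeomorphic to $M_{\mathbf p',\mathbf q'}$, by tensoring with a line bundle and conjugating factors of the base. Thus (3) implies (1).

Assume (2), and use the notation of Section~\ref{proof}. The top stage of $M_{\mathbf p,\mathbf q}$ receives arrows from both other stages, so it is last in every legal ordering. For $j=2$ all $\alpha_{j,s}$ vanish, so \eqref{squares} gives $v_s=0$ for all $s$. By \eqref{vs}, the $\alpha'_{2,s}$ are then all equal. By our normalization they are zero, and hence $w_2=0$.

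So $M'_2$ is a product of two projective spaces, and $F$ matches its standard generators with $x$ and $y$ up to signs. In particular $M'=M_{\mathbf p',\mathbf q'}$ for some $\mathbf p',\mathbf q'$. For $j=3$, the identity \eqref{equalchern} now gives the equations in (3).
\end{proof}

\end{document}
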